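\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dh}{\widehat{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Criteria for hypercyclicity of Toeplitz operators]{Criteria for hypercyclicity of Toeplitz operators with rational antianalytic part}
\author{Claude}
\date{Autonomous unpublished manuscript}

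\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for hypercyclicity of the Toeplitz operator $T_\Phi$ on $H^2$, where $\Phi=R(\bar z)+\phi(z)$, $R$ is rational and $\phi\in H^\infty$. For every $\phi$ in the disc algebra we describe the hypercyclic multiples $cT_\Phi$, up to two values of $|c|$. Under logarithmic integrability conditions we show that $T_\Phi$ is hypercyclic if and only if its unimodular eigenfunctions are complete. For rational symbols, and so for banded Toeplitz matrices, we obtain a complete answer in the form of a finite algebraic test. We also show that hypercyclicity may fail when the interior of the spectrum is connected and meets the unit circle, and that a hypercyclic Toeplitz operator may have no eigenvalues.
\end{abstract}

\maketitle
\sloppy

\section{Introduction and main results}

Let $H^2$ be the Hardy space in the unit disc $\D$ and let $P_+$ be the orthogonal projection of $L^2(\T,m)$ onto $H^2$, where $m$ is normalized arc length on the unit circle $\T$. The {\it Toeplitz operator} with symbol $\psi\in L^\infty(\T)$ acts on $H^2$ by $T_\psi f=P_+(\psi f)$. We write $\Dh=\C\setminus\overline\D$, and $A(\D)$ for the disc algebra. An operator $T$ is {\it hypercyclic} if it has a dense orbit. Equivalently, for any nonempty open sets $U,V$ we have $T^nU\cap V\neq\emptyset$ for some $n$. It is {\it mixing} if this holds for all large $n$. See \cite{bm} for these notions, and for chaos and frequent hypercyclicity.

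G.~Godefroy and J.~Shapiro \cite{gosh}, extending a result of S.~Rolewicz \cite{rol}, described the hypercyclic Toeplitz operators with antianalytic symbols. Their tool, the Godefroy--Shapiro Criterion, says that $T$ is hypercyclic if the eigenvectors with eigenvalues in $\D$ are complete, and so are those with eigenvalues in $\Dh$. S.~Shkarin \cite{sh} settled the tridiagonal case and asked for a description in general. A.~Baranov and A.~Lishanskii \cite{barl} studied symbols with polynomial antianalytic part. Then E.~Abakumov, A.~Baranov, S.~Charpentier and A.~Lishanskii \cite{abcl} considered the symbols
\begin{equation}
\label{fg}
\Phi(z)=R\Big(\frac1z\Big)+\phi(z),
\end{equation}
where $R$ is a rational function of degree $N\ge1$ with no poles in $\overline\D$ and $\phi\in H^\infty$. They proved that if $T_\Phi$ is hypercyclic, then $\Phi$ is {\it $N$-valent}, i.e., takes each value at most $N$ times in $\D$ \cite[Proposition 1.1]{abcl}. For $\phi\in A(\D)$ they found three geometric sufficient conditions, two of which rest on theorems of B.~Solomyak \cite{sol}.

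The strongest results known to us are due to E.~Fricain, S.~Grivaux and M.~Ostermann \cite{fgo}, who used D.~Yakubovich's model \cite{yak}. They treat smooth symbols $F$ with nonvanishing derivative, finitely many self-intersections and nonpositive winding numbers. They show that if $T_F$ is hypercyclic, then $\T$ meets every component of the interior of $\sigma(T_F)$, and they prove the converse under various additional assumptions on the curve $F(\T)$. See also the survey \cite{fo}. To our knowledge, no necessary and sufficient condition was known even for banded matrices.
\medskip

In this paper we find such conditions for the symbols \eqref{fg}. The first result concerns all $\phi\in A(\D)$. It needs no smoothness and no assumption on the curve $\Phi(\T)$. Let $\mu$ be the sum of $m$ and the area measure on $\D$. For $r>0$ consider two Cyclicity Conditions:
\medskip

$(\mathbf C_r^-)$ every polynomial lies in the closed span of the functions $z^j\Phi^{k}$, $0\le j<N$, $k\ge0$, in $L^2(\{z\in\overline\D:|\Phi(z)|\le r\},\mu)$;
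\smallskip

$(\mathbf C_r^+)$ every polynomial lies in the closed span of the functions $z^j\Phi^{-k}$, $0\le j<N$, $k\ge0$, in $L^2(\{z\in\overline\D:|\Phi(z)|\ge r\},\mu)$.

\begin{theorem}
\label{cont}
Let $\Phi$ be given by \eqref{fg} with $\phi\in A(\D)$.

{\rm 1.} If $T_\Phi$ is hypercyclic, then $\Phi$ is $N$-valent and satisfies $(\mathrm C_1^-)$ and $(\mathrm C_1^+)$.

{\rm 2.} If $\Phi$ is $N$-valent and satisfies $(\mathrm C_r^-)$ and $(\mathrm C_s^+)$ for some $s<1<r$, then $T_\Phi$ is mixing.
\end{theorem}

Put $r_-=\sup\{r:(\mathrm C_r^-)\text{ holds}\}$ and $r_+=\inf\{r:(\mathrm C_r^+)\text{ holds}\}$, with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Both conditions are monotone in $r$. Hence, for $N$-valent $\Phi$, the operator $cT_\Phi$ is mixing if $r_+<1/|c|<r_-$, and is not hypercyclic if $1/|c|\notin[r_+,r_-]$. In particular, the hypotheses of Statement 2 are {\it necessary and sufficient} for $cT_\Phi$ to be hypercyclic for all $c$ near $1$.
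\medskip

Under a mild restriction on the behaviour of $\Phi$ near the level $|\Phi|=1$ there is an exact criterion, valid for $\phi\in H^\infty$. Let $q$ be the monic polynomial of degree $N$ whose zeros are the poles of $\Phi$ in $\D$, and let $\cP$ be the space of polynomials of degree less than $N$. For $N$-valent $\Phi$, let $\pi_\lambda$ be the monic polynomial whose zeros are the solutions of $\Phi(z)=\lambda$ in $\D$, with multiplicities. Let $\delta(\lambda)$ be the distance from these zeros to $\T$, with $\delta(\lambda)=1$ if there are none. Put
$$
\cP_\lambda=\{p\in\cP:\ \pi_\lambda\text{ divides }p\},\qquad
e_{\lambda,p}=\frac{p}{q(\Phi-\lambda)},\quad p\in\cP_\lambda .
$$
The {\it eigenfunctions} $e_{\lambda,p}$ are analytic in $\D$, and those lying in $H^2$ form ${\rm Ker}\,(T_\Phi-\lambda)$. We use the Logarithmic Conditions
$$
{\bf (L1)}\quad \log\big||\Phi|-1\big|\in L^2(\T),\qquad\qquad {\bf (L2)}\quad \log\delta\in L^1(\T).
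$$

\begin{theorem}
\label{main}
Let $\Phi$ be given by \eqref{fg} with $\phi\in H^\infty$. Assume that $\Phi$ is $N$-valent and satisfies {\rm (L1)} and {\rm (L2)}. Then the following are equivalent\textup:

{\rm (i)} $T_\Phi$ is hypercyclic\textup;

{\rm (ii)} $T_\Phi$ is mixing\textup;

{\rm (iii)} if $g\in H^2$ and, for almost every $\lambda\in\T$, $\int_\T e_{\lambda,p}\,\bar g\,dm=0$ for all $p\in\cP_\lambda$, then $g=0$.
\end{theorem}

The integrals in (iii) converge absolutely for almost every $\lambda$, by \eqref{Lam} below. Condition (L2) cannot be omitted (Example \ref{ex2}), but it is automatic for Lipschitz symbols satisfying (L1).

\begin{corollary}
\label{lip}
Assume that $\phi$ is Lipschitz in $\overline\D$ and that {\rm (L1)} holds. Then $T_\Phi$ is hypercyclic if and only if $\Phi$ is $N$-valent and the eigenvectors with eigenvalues in $\T\setminus\Phi(\T)$ are complete in $H^2$. In this case $T_\Phi$ satisfies the Godefroy--Shapiro Criterion and is chaotic and frequently hypercyclic.
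\end{corollary}

If $\phi$ is analytic in $\overline\D$, then (L1) holds unless $|\Phi|\equiv1$ on $\T$, and in the latter case $T_\Phi$ is a contraction. So Corollary \ref{lip} settles the class of symbols of \cite[Theorem 1.5]{abcl}, with no assumption of general position.
\medskip

For rational $\Phi$ the completeness can be decided explicitly. A {\it subbundle} over a component $\Omega$ of $\C\setminus\Phi(\T)$ is a family of subspaces $V_\Omega(\lambda)\subset\cP_\lambda$, $\lambda\in\Omega$, having a basis whose coefficients are algebraic functions, single-valued and meromorphic in $\Omega$. Finitely many values of $\lambda$ are always disregarded. The subbundle is {\it full} if $V_\Omega(\lambda)=\cP_\lambda$. A {\it system} consists of one subbundle over each component.

Near all but finitely many of its points $\lambda_0$, the curve $\Phi(\T)$ is an analytic arc and the solutions $z_i(\lambda)$ of $\Phi(z)=\lambda$ are simple. For $\lambda$ near $\lambda_0$ put
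$$
\cP^0_\lambda=\{p\in\cP:\ p(z_i(\lambda))=0\ \text{ whenever }\ |z_i(\lambda_0)|\le1\}.
$$
We call a system {\it closed} if, near all such points, the analytic continuations $V^+$ and $V^-$ of the subbundles from the two sides of the arc satisfy
$$
V^+\cap\cP^0=V^-\cap\cP^0 .
$$

\begin{theorem}
\label{rat}
Let $\Phi$ be a rational function with $N\geq1$ poles in $\D$ and none on $\T$, and let $|\Phi|\not\equiv1$ on $\T$. Then $T_\Phi$ is hypercyclic if and only if the following two conditions hold\textup:

{\rm (a)} for all but finitely many $\lambda$, the equation $\Phi(z)=\lambda$ has at most $N$ solutions in $\overline\D$\textup;

{\rm (b)} every closed system which is full over the components meeting $\T$ is full over all components.
\end{theorem}

Condition (b) is checked by a finite procedure. Start with the full subbundle over the components meeting $\T$ and with zero elsewhere. Whenever $V^+\cap\cP^0\not\subset V^-$ on some arc, add to $V^-$ the space $V^+\cap\cP^0$ and all its analytic continuations inside the component carrying $V^-$; do the same with the sides exchanged. Each step raises a dimension, so the process stops. Condition (b) says that the resulting system is full.

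Propagation of eigenvectors across the curve is a central theme of \cite{fgo}. Theorem \ref{rat} determines exactly how far it goes for rational symbols. The answer depends on the position of the branch points, as the next result shows.

\begin{theorem}
\label{tre}
Let $\Phi(z)=\beta+c(z^{-2}+az)$, where $\beta\in\C$, $c\ne0$ and $0<a<1$. The bounded components of $\C\setminus\Phi(\T)$ are a curvilinear triangle and three petals, and the interior of $\sigma(T_\Phi)$ is connected.

{\rm 1.} If $a<1/4$, then $T_\Phi$ is hypercyclic if and only if $\T$ meets the triangle or a petal.

{\rm 2.} If $a\ge1/4$, then $T_\Phi$ is hypercyclic if and only if $\T$ meets the triangle or at least two petals.

In particular, the operator with symbol $\bar z^2-2+z/2$ is not hypercyclic, although $\T$ meets the connected interior of its spectrum.
\end{theorem}

Thus the necessary condition of \cite{fgo} is not sufficient, even for four-diagonal matrices. On the other hand, completeness of eigenvectors cannot be the criterion in the whole class \eqref{fg}.

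\begin{theorem}
\label{noeig}
There is a symbol $\Phi=c/z+\phi$, $\phi\in H^\infty$, such that $T_\Phi$ is hypercyclic and has no eigenvalues.
\end{theorem}

Finally, we answer a question raised in \cite[Section 1]{abcl}.

\begin{proposition}
\label{spec}
If $\Phi$ is given by \eqref{fg} and $T_\Phi$ is hypercyclic, then $\sigma(T_\Phi)\cap\D\neq\emptyset$.
\end{proposition}

Our results leave two cases undecided, both for symbols violating (L1) or (L2): the endpoints $r_\pm=1$ in Theorem \ref{cont}, and $\phi\notin A(\D)$.

The proofs of the results above use neither Solomyak's theorems nor Yakubovich's model. The idea of replacing eigenvectors by local spectral subspaces, which underlies Theorem \ref{cont}, goes back to N.~Feldman, V.~Miller and T.~Miller \cite{fmm}. Integration of unimodular eigenvector fields is borrowed from F.~Bayart and S.~Grivaux \cite{bg}.

Section \ref{exa} contains the examples, including the proofs of Theorems \ref{tre} and \ref{noeig}. Theorems \ref{cont} and \ref{main}, Corollary \ref{lip} and Proposition \ref{spec} are proved in Sections \ref{nec} and \ref{suff}, and Theorem \ref{rat} in Section \ref{ratio}.

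\section{Examples}
\label{exa}

\begin{example}[Proof of Theorem \ref{tre}]
Put $\Psi(z)=z^{-2}+az$ and $\omega=e^{2\pi i/3}$, so that $\Psi(\omega z)=\omega\Psi(z)$. We work in the plane of values of $\Psi$, where $\T$ becomes some circle. The solutions of $\Psi(z)=\lambda$ satisfy $az^3-\lambda z^2+1=0$. Their product has modulus $1/a>1$, so condition (a) of Theorem \ref{rat} holds with $N=2$.

For distinct points $e^{i(\theta\pm s)}$, equality of the values of $\Psi$ means that $2\cos s=ae^{3i\theta}$. Hence $\Psi(\T)$ has exactly three double points $-(1-a^2)\omega^j$, and its complement has five components. The curve meets the real axis only at $a^2-1$, $1-a$ and $1+a$. The bounded components are therefore a triangle $\Delta\ni0$, where $\Psi=\lambda$ has no solution in $\D$, and three petals $\Pi_j\supset\omega^j(1-a,1+a)$, $j=0,1,2$, where it has one solution $z_j(\lambda)$ in $\D$. The petal $\Pi_j$ lies in the sector $|\arg(\omega^{-j}\lambda)|<\pi/3$. It shares one side with $\Delta$ and one with the unbounded component. The spectrum is the closure of $\Delta\cup\Pi_0\cup\Pi_1\cup\Pi_2$, so its interior is connected.

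On the outer sides of the petals $\cP^0=\{0\}$. On the common side of $\Delta$ and $\Pi_j$ the space $\cP^0$ is spanned by $z-z_j(\lambda)$. So a system is closed exactly when, for each $j$,
$$
V_{\Pi_j}\text{ is full}\quad\Longleftrightarrow\quad z-z_j(\lambda)\in V_\Delta(\lambda)\ \text{ near the common side}.
$$
Since $\Psi$ is increasing on the negative half-axis, the continuation of $z_j$ to $0$ along the radius takes the value $-\omega^ja^{-1/3}$. These three values are distinct. Hence $V_\Delta$, and with it the whole system, is full as soon as two petals carry full subbundles. So (b) holds if the circle meets $\Delta$ or two petals. If it meets no bounded component, the zero system shows that (b) fails.

Suppose that the circle meets $\Pi_j$ and no other bounded component. Then (b) fails if and only if $z_j$ has a single-valued continuation to $\Delta$. By symmetry, this happens if and only if all three branches of $\Psi^{-1}$ are single-valued in $\Delta$. As $\Delta$ is simply connected, this means that it contains none of the critical values $3(a/2)^{2/3}\omega^j$. That is, $3(a/2)^{2/3}\ge1-a$, or $a\ge1/4$.

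For the last assertion take $a=1/2$ and the circle $|\lambda-2|=1$. It passes through $1\in\Pi_0$ and lies in $\{\re\lambda\ge1\}$. From $|\Psi(e^{it})|^2=1+a^2+2a\cos3t$ we see that $|\lambda|\le3/4$ on the sides of $\Delta$, and that $|\lambda|\le3/2$ on the petals. Thus $\Delta$, $\Pi_1$ and $\Pi_2$ lie in $\{\re\lambda\le3/4\}$. \qed
\end{example}

\begin{example}
\label{ex2}
The function $s(z)=\frac4\pi\arctan z$ maps $\D$ onto the strip $|\re s|<1$. Let $\Phi=1+1/s$. Then $N=1$, $\phi\in A(\D)$, and the spectrum $\C\setminus\Phi(\D)$ consists of the closed discs of radius $1/2$ centred at $1/2$ and $3/2$. It meets $\T$ only at $1$, so (iii) fails. On $\T$ we have $\big||\Phi|-1\big|\asymp|s|^{-2}$, so (L1) holds. Condition (L2) just fails, since $\log(1/\delta(\lambda))\asymp|\lambda-1|^{-1}$ near $1$.

Nevertheless $T_\Phi$ is hypercyclic. The phenomenon is that of polynomial approximation on crescents \cite{ak}, and here is a direct proof. Put $u=s/z$, an outer function. The eigenvectors for the two open discs are $u/(\sigma-s)$ with $\re\sigma>1$ and $\re\sigma<-1$ respectively. Let $g$ be orthogonal to one of these families. The function $h(t)=\int_\T e^{ts}u\bar g\,dm$ is analytic in a strip $|\im t|<\eps$, because $s$ has logarithmic singularities. By uniqueness for the Laplace transform, $h$ vanishes on a real half-line, hence identically. So $g$ is orthogonal to both families. Cauchy's formula on the lines $\re\sigma=\pm3/2$, applied to $(\sigma-2)^{-2}\tan^k(\pi\sigma/4)$, now gives $g\perp z^ku(s-2)^{-2}$ for all $k\geq0$. By Beurling's theorem $g=0$, and the Godefroy--Shapiro Criterion applies.
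\end{example}

\begin{example}[Proof of Theorem \ref{noeig}]
Let $\mathcal Y$ be the set of univalent functions $\Phi=c/z+a_0+a_1z+\cdots$ in $\D$ which omit $0$ and $2$, with the topology of locally uniform convergence of $z\Phi$. By Koebe's theorem, $|c|\ge1/2$ and $|\Phi|\le4|c|$ a.e.\ on $\T$, and $\Phi$ is of the form \eqref{fg}. By Hurwitz's theorem $\mathcal Y$ is completely metrizable. The area theorem $\sum n|a_n|^2\le|c|^2$ shows that convergence in $\mathcal Y$ implies bounded convergence in $L^2(\T)$. Hence it implies strong convergence of the operators $T_\Phi^n$.

It follows that, for open sets $U,V\subset H^2$, the set of $\Phi$ with $T^n_\Phi U\cap V\ne\emptyset$ for some $n$ is open. So the hypercyclic symbols form a $G_\delta$ set. It is dense: for $\rho<1$ the function $\Phi(\rho z)$ is univalent in $\overline\D$ and omits $0$ and $2$ there, and such symbols are hypercyclic by \cite{barl} (see also \cite[Theorem 1.3]{abcl}).

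Let $E_M$ be the set of $\Phi\in\mathcal Y$ such that $1/(z(\Phi-\lambda))$ lies in $H^2$ and has norm at most $M$ for some $\lambda$. Such a $\lambda$ is an omitted value, so $|\lambda|\le4|c|$, and $E_M$ is closed. The union of the sets $E_M$ consists of the symbols for which $T_\Phi$ has an eigenvalue. By Baire's theorem it remains to approximate each $\Phi(\rho z)$ by symbols with no eigenvalues.

Take a $C^2$-smooth Jordan arc which starts at $0$, passes through $2$, and stays inside the curve $\Phi(\rho\T)$ until it joins it. Let the arc then follow this curve and stop at distance $\eps$ before the junction point. By Carath\'eodory's kernel theorem, the suitably normalized conformal maps $\Phi_\eps\in\mathcal Y$ onto the complement of the arc tend to $\Phi(\rho z)$ as $\eps\to0$. If $\lambda$ is an eigenvalue of $T_{\Phi_\eps}$, then $\lambda$ lies on the arc and $1/(\Phi_\eps-\lambda)\in H^2$. So $|w-\lambda|^{-2}$ has a harmonic majorant off the arc. This is impossible, since the complement of the arc contains a disc with $\lambda$ on its boundary. \qed
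\end{example}

\section{Necessary conditions}
\label{nec}

From now on $T=T_\Phi$. The function $q\Phi$ belongs to $H^\infty$ and does not vanish at the zeros of $q$, and $\cP/q$ is orthogonal to $H^2$. Interpolating $q\Phi f$ at the zeros of $q$, we see that for $f,h\in H^2$
\begin{equation}
\label{T}
Tf=h\quad\Longleftrightarrow\quad q(\Phi f-h)\in\cP .
\end{equation}
In particular $TH^\infty\subset H^\infty$.

Let $\Phi$ be $N$-valent and let $z_1,\dots,z_n$ be the zeros of $\pi_\lambda$. We denote by
$$
I_\lambda h=\sum_{j=1}^n h[z_1,\dots,z_j]\,(z-z_1)\cdots(z-z_{j-1})\in\cP
$$
the polynomial interpolating $h$ at these zeros; the brackets are divided differences. By Rouch\'e's theorem, $\pi_\lambda$ is continuous on each of the Borel sets $\{\deg\pi_\lambda=n\}$, so $I_\lambda h$ is a Borel function of $\lambda$. A divided difference of order $j$ is bounded by the maximum of $|h^{(j)}|$ on the convex hull of the nodes. Hence, for $f\in H^2$ and for polynomials $y$,
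\begin{equation}
\label{int}
\|I_\lambda(qf)\|_\infty\le C\delta(\lambda)^{-N}\|f\|_2,\qquad \sup_\lambda\|I_\lambda(qy)\|_\infty<\infty .
\end{equation}

We will repeatedly use the following simple obstruction.

\begin{lemma}
\label{orb}
Let $T$ be hypercyclic and let $(\alpha_k)_{k\geq0}$ be a bounded sequence of continuous linear functionals. If $\alpha_k\circ T=\alpha_{k+1}$ for all $k$, or if $\alpha_{k+1}\circ T=\alpha_k$ for all $k$, then all $\alpha_k$ vanish.
\end{lemma}

\begin{proof}
In the first case $\alpha_0$ is bounded on a dense orbit. In the second case $|\alpha_j(x)|=|\alpha_{j+k}(T^kx)|\le C\|T^kx\|$ for all $k$, so $\alpha_j$ vanishes on the dense set of hypercyclic vectors.
\end{proof}

\subsection{Proof of Theorem \ref{cont}, Statement 1}
The $N$-valence is \cite[Proposition 1.1]{abcl}. Iterating \eqref{T}, we get
$$
qT^nf=q\Phi^nf-\sum_{k=0}^{n-1}p_k\Phi^k,\qquad p_k\in\cP .
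$$
Let $y$ be a polynomial, and recall that $H^2$ embeds continuously in $L^2(\mu)$. Choosing $f$ close to $0$ with $T^nf$ close to $y$, we see that $-\sum p_k\Phi^k$ approximates $qy$ on $\{|\Phi|\le1\}$. Choosing $f$ close to $y$ with $T^nf$ close to $0$, and dividing by $\Phi^n$, we see that $\sum p_k\Phi^{k-n}$ approximates $qy$ on $\{|\Phi|\ge1\}$. Since every polynomial has the form $qy+p$ with $p\in\cP$, both conditions follow. \qed

\subsection{Proof of Theorem \ref{main}, (i)$\Rightarrow$(iii)}
By (L1), the function
\begin{equation}
\label{Lam}
\Lambda(\zeta)=\int_\T\frac{dm(\lambda)}{|\Phi(\zeta)-\lambda|}\le C\Big(1+\Big|\log\big||\Phi(\zeta)|-1\big|\Big|\Big)
\end{equation}
belongs to $L^2(\T)$. Let $g$ be as in (iii). For $f\in H^\infty$ and almost every $\lambda\in\T$ put
\begin{equation}
\label{G}
G_f(\lambda)=\int_\T\frac{qf-I_\lambda(qf)}{q(\Phi-\lambda)}\,\bar g\,dm .
\end{equation}
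Let $h=(T-\lambda)f$. By \eqref{T}, $qh-I_\lambda(qh)=q(\Phi-\lambda)f-p$ for some $p\in\cP$. The two other terms vanish at the zeros of $\pi_\lambda$, so $p\in\cP_\lambda$. By the assumption on $g$,
\begin{equation}
\label{GT}
G_{Tf}(\lambda)=\lambda G_f(\lambda)+\langle f,g\rangle\qquad\text{for a.e. }\lambda\in\T .
\end{equation}

By (L2), for each $t>0$ there is an outer function $w=w_t$ with $w(0)>0$ and $|w|=\min(1,t\delta^N)$ on $\T$. Define
$$
\alpha_k(f)=\int_\T\lambda^{k+1}w\,G_f\,dm,\qquad \beta_k(f)=\int_\T\lambda^{-k}\,\overline w\,G_f\,dm,\qquad k\ge0 .
$$
We claim that these functionals are bounded in the norm of $H^2$, uniformly in $k$. By \eqref{int}, the term $I_\lambda(qf)$ in \eqref{G} contributes at most $Ct\|f\|_2\int|g|\Lambda\,dm$. For the term $qf$ we use Fubini's theorem, which applies because $f$ is bounded. With $v(\lambda)=\lambda^kw(\lambda)$ and $\xi=\Phi(\zeta)\notin\T$, the inner integrals are
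$$
\int_\T\frac{\lambda v(\lambda)}{\xi-\lambda}\,dm=\begin{cases}-v(\xi),&|\xi|<1,\\0,&|\xi|>1,\end{cases}
\qquad
\int_\T\frac{\overline{v(\lambda)}}{\xi-\lambda}\,dm=\begin{cases}0,&|\xi|<1,\\ \overline{v(1/\bar\xi)}/\xi,&|\xi|>1.\end{cases}
$$
They are bounded by $1$, so this term contributes at most $\|f\|_2\|g\|_2$. The claim follows, and the functionals extend to $H^2$.

By \eqref{GT}, $\alpha_k\circ T=\alpha_{k+1}$ and $\beta_{k+1}\circ T=\beta_k$. By Lemma \ref{orb}, all these functionals vanish. In particular, for a polynomial $y$,
$$
0=\alpha_0(y)=\int_\T w_t\,\lambda G_y\,dm,\qquad 0=\beta_0(Ty)=\int_\T\overline{w_t}\,\big(\lambda G_y+\langle y,g\rangle\big)\,dm .
$$
Here $G_y\in L^1(\T)$ by \eqref{int} and \eqref{Lam}. As $t\to\infty$ we have $w_t(0)\to1$ and $|w_t|\le1$, so $w_t\to1$ in measure. Passing to the limit and subtracting, we get $\langle y,g\rangle=0$. Hence $g=0$. \qed

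\subsection{Proof of Proposition \ref{spec}}
Suppose that $T$ is hypercyclic and that $T-\lambda$ is invertible for all $\lambda\in\D$. Let $b$ be the Blaschke product with the zeros of $q$. Since $T-\lambda=T_{\bar b}\,T_{b(\Phi-\lambda)}$, multiplication by $b(\Phi-\lambda)$ is Fredholm of index $-N$. So $\Phi(z)=\lambda$ has exactly $N$ solutions $z_1,\dots,z_N$ in $\D$ for each $\lambda\in\D$. The functions
$$
Sf(\lambda)=(qf)[z_1,\dots,z_N],\qquad D(\lambda)=\prod_{i\ne j}(z_i-z_j)
$$
are analytic in $\D$, and $D$ is bounded and not identically zero. Moreover $|D\,Sf|^2\le C\sum_i u(z_i(\lambda))$, where $u$ is the Poisson integral of $|f|^2$. The right-hand side is harmonic in $\lambda$, so $\|D\,Sf\|_2\le C\|f\|_2$.

Let $w$ be the outer factor of $D$. The functionals $\beta_k(f)=\int_\T\lambda^{-k}\,\overline w\,Sf\,dm$, $k\ge0$, are uniformly bounded on $H^2$. By \eqref{T}, $S(Tf)-\lambda Sf$ is a constant, whence $\beta_{k+1}\circ T=\beta_k$. By Lemma \ref{orb} all $\beta_k$ vanish. If $f$ is a polynomial, then $Sf\in H^\infty$, and so $Sf=0$ by Beurling's theorem. But we can choose a polynomial $f$ such that $qf$ interpolates $z^{N-1}$ at the zeros of $\pi_0$. Then $Sf(0)=1$, a contradiction. \qed

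\begin{remark}
Lemma \ref{orb} also shows that the Godefroy--Shapiro Criterion is necessary for the smooth symbols $F$ of \cite{fgo} described in the introduction. In Yakubovich's model \cite[Section 2]{fgo}, the adjoint of $T_F$ is multiplication by $\lambda$ on a space of tuples of Smirnov class functions on the components of $\sigma(T_F)\setminus F(\T)$, subject to pointwise linear relations between the boundary values. A functional annihilates ${\rm Ker}\,(T_F-\lambda)$ exactly when its tuple vanishes at $\lambda$. If the criterion fails, some nonzero tuple $u$ is supported in $\D$ or in $\Dh$. Then $(\lambda^ku)_{k\ge0}$, respectively $(\lambda^{-k}u)_{k\ge0}$, is a sequence forbidden by the lemma.
\end{remark}

\section{Sufficient conditions}
\label{suff}

We use Kitai's criterion in the following form. Suppose that the vectors $x$ with $T^nx\to0$ are dense, and that so are the vectors $y$ for which there exist $y_n\to0$ with $T^ny_n=y$. Then $T$ is mixing. Indeed, $x+y_n\to x$ and $T^n(x+y_n)\to y$.

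\subsection{Proof of Theorem \ref{cont}, Statement 2}
We treat the two conditions together. In the case $(-)$ let $O=\{|w|<r\}$, and in the case $(+)$ let $O=\{|w|>s\}\cup\{\infty\}$. Choose discs $O_2\Subset O_1\Subset O$ of the same form, with $\T\subset O_2$. Let $Y$ be the space of those $f\in H^2$ for which there is an analytic map $O_2\ni w\mapsto P_w\in\cP$, with $P_\infty=0$ in the case $(+)$, such that
$$
q(z)f(z)=P_{\Phi(z)}(z),\qquad z\in\D\cap\Phi^{-1}(O_2).
$$

\begin{lemma}
\label{dense}
The space $Y$ is dense in $H^2$.
\end{lemma}

\begin{proof}
We separate singularities twice, first in the variable $z$ and then, in the manner of Vitushkin, in the variable $w$. Fix a polynomial $y$ and $\eps>0$. The constants below do not depend on $\eps$.

In the case $(-)$ approximate $qy$ within $\eps$ by a finite sum $e=\sum_{k\ge0}p_k\Phi^k$, $p_k\in\cP$. In the case $(+)$ approximate $q\Phi y\in A(\D)$ by $\Phi e$, where $e=\sum_{k\ge1}p_k\Phi^{-k}$. Put $v=y-e/q$ and $U=\overline\D\cap\Phi^{-1}(O)$. The function $q$ in the first case, and $q\Phi$ in the second, is bounded away from zero on $U$. So $v$ is continuous on $U$, analytic in $U\cap\D$, and $\|v\|_{L^2(U,\mu)}\le C\eps$.

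The set $K=\overline\D\cap\Phi^{-1}(\overline{O_1})$ is compact, and $U$ is a relatively open neighbourhood of it. Fix $\chi\in C_c^\infty(\C)$ equal to $1$ near $K$, with $\overline\D\cap{\rm supp}\,\chi\subset U$. By the Cauchy--Green formula, $\chi v=v_1+v_2$ in $\D$, where
$$
v_1=P_+(\chi v|_\T),\qquad v_2(z)=\frac1\pi\int_\D\frac{v(\zeta)\,\db\chi(\zeta)}{z-\zeta}\,dA(\zeta)
$$
and $dA$ is area measure. Thus $\|v_1\|_2\le C\eps$. The function $v_2$ is analytic and bounded by $C\eps$ in a fixed neighbourhood of $K$ in $\C$. Writing divided differences as Cauchy integrals over a fixed cycle around $K$, we get $\|I_\lambda(qv_2)\|_\infty\le C\eps$ for $\lambda\in O_1\cap\C$.

Fix a smooth function $\eta$ on the sphere, equal to $1$ on $O_2$ and compactly supported in $O_1$. Put
$$
S_w=\frac1\pi\int\frac{\db\eta(\lambda)\,I_\lambda(qv_2)}{w-\lambda}\,dA(\lambda)\in\cP,\qquad
v_3(z)=\eta(\Phi(z))v_2(z)-\frac{S_{\Phi(z)}(z)}{q(z)} .
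$$
Then $\|S_w\|_\infty\le C\eps$, $S_\infty=0$, and $S_w$ is analytic in $w$ wherever $\eta$ is locally constant. Hence $v_3$ is analytic at the points where $\Phi\notin{\rm supp}\,\eta$. On $\D\cap\Phi^{-1}(O_1)$, the formula $\eta(w)=\eta(\infty)+\frac1\pi\int\frac{\db\eta(\lambda)}{w-\lambda}\,dA(\lambda)$ gives
$$
v_3=\eta(\infty)v_2+\frac1\pi\int\db\eta(\lambda)\,\frac{qv_2-I_\lambda(qv_2)}{q(\Phi-\lambda)}\,dA(\lambda).
$$
The integrand is analytic in $z$ for each $\lambda$, so $v_3$ is analytic there too, by Morera's theorem. Near $\T$ we have $|v_3|\le C\eps$. Thus $v_3\in H^\infty$ and $\|v_3\|_\infty\le C\eps$.

The function $f=y-v_1-v_3$ is within $C\eps$ of $y$. On $\D\cap\Phi^{-1}(O_2)$ it equals $e/q+v_2-v_3=(e+S_\Phi)/q$, so $f\in Y$.
\end{proof}

Let $f\in Y$. In the case $(-)$ write $P_w=\sum_{k\ge0}p_kw^k$, and fix $t>1$ with $t\in O_2$. Put
$$
f_n=\Phi^{-n}\Big(f-\frac1q\sum_{k<n}p_k\Phi^k\Big).
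$$
On $\Phi^{-1}(O_2)$ we have $qf_n=\sum_{k\ge n}p_k\Phi^{k-n}$, so $f_n$ is analytic in $\D$. Use this series where $|\Phi|\le t$, and the definition where $|\Phi|>t$. Since $\sum\|p_k\|_\infty t^k<\infty$, we get $|qf_n|\le Ct^{-n}(1+|f|)$ in $\D$. Thus $f_n\to0$ in $H^2$. Also $q(\Phi f_{n+1}-f_n)=-p_n$, so $T^nf_n=f$ by \eqref{T}.

In the case $(+)$ write $P_w=\sum_{k\ge1}p_kw^{-k}$, fix a positive $t<1$ with $t\in O_2$, and put
$$
h_n=\Phi^n\Big(f-\frac1q\sum_{k\le n}p_k\Phi^{-k}\Big).
$$
In the same way, $h_n$ is analytic in $\D$, $|qh_n|\le Ct^n(1+|f|)$ and $q(\Phi h_n-h_{n+1})=p_{n+1}$. Hence $T^nf=h_n\to0$. By Lemma \ref{dense} and Kitai's criterion, $T$ is mixing. \qed

\subsection{Proof of Theorem \ref{main}, (iii)$\Rightarrow$(ii)}
First we check, by Frostman's argument, that $q(\Phi-\lambda)$ has no singular inner factor for almost every $\lambda\in\T$. The means $M(\lambda,\rho)=\int_\T\log|q(\Phi-\lambda)|(\rho\zeta)\,dm(\zeta)$ increase with $\rho<1$. Their limit is at most $M(\lambda,1)$, with equality exactly when there is no singular factor. On the other hand, as $\rho\to1$,
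$$
\int_\T M(\lambda,\rho)\,dm(\lambda)=\int_\T\big(\log|q|+\log^+|\Phi|\big)(\rho\zeta)\,dm(\zeta)\longrightarrow\int_\T M(\lambda,1)\,dm(\lambda).
$$
So equality holds almost everywhere. By \eqref{Lam} and Smirnov's theorem, for almost every $\lambda\in\T$ all the functions $e_{\lambda,p}$ belong to $H^1$.

For a bounded Borel map $\T\ni\lambda\mapsto p_\lambda\in\cP_\lambda$ put
$$
x_n(\zeta)=\int_\T\lambda^ne_{\lambda,p_\lambda}(\zeta)\,dm(\lambda),\qquad \zeta\in\T,\ n\in\mathbb Z .
$$
Then $x_n\in H^1$ and $|x_n|\le C\Lambda$, so $x_n\in H^2$. By the Riemann--Lebesgue lemma and dominated convergence, $\|x_n\|_2\to0$ as $n\to\pm\infty$. Moreover $q(\Phi x_n-x_{n+1})=\int\lambda^np_\lambda\,dm\in\cP$, so $Tx_n=x_{n+1}$.

The vectors $x_0$ form a linear space. Suppose that $g$ is orthogonal to it. Take $p_\lambda=\theta(\lambda)z^j\pi_\lambda$, where $\theta$ is any bounded Borel function supported on $\{j+\deg\pi_\lambda<N\}$. We see that $g$ satisfies the hypothesis of (iii), so $g=0$. By Kitai's criterion $T$ is mixing. The implication (ii)$\Rightarrow$(i) is trivial. \qed

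\subsection{Proof of Corollary \ref{lip}}
We may assume that $\Phi$ is $N$-valent. For small $\tau$, cover the annulus $\{1-\tau\le|z|\le1\}$ by boxes of diameter $O(\tau)$ based on nonoverlapping arcs of length comparable to $\tau$. If $|\Phi|=1$ somewhere in a box, then $\big||\Phi|-1\big|\le C\tau$ on its base, and the image of the box meets $\T$ in a set of measure $O(\tau)$. Hence
$$
m\{\lambda\in\T:\ \delta(\lambda)<\tau\ \text{ or }\ \lambda\in\Phi(\T)\}\le C\,m\big\{\zeta\in\T:\ \big||\Phi(\zeta)|-1\big|\le C\tau\big\}.
$$
So (L1) implies both (L2) and $m(\T\cap\Phi(\T))=0$.

On each component of $\C\setminus\Phi(\T)$, the eigenvectors $e_{\lambda,z^j\pi_\lambda}$ form a basis of ${\rm Ker}\,(T-\lambda)$ which depends analytically on $\lambda$. Thus (iii) means that the eigenvectors with eigenvalues in $\T\setminus\Phi(\T)$ are complete, and Theorem \ref{main} gives the equivalence. By analyticity, completeness persists if the eigenvalues are taken from $\D$, from $\Dh$, from the roots of unity, or from any subset of $\T$ of full measure. This gives the Godefroy--Shapiro Criterion and the density of periodic points. Frequent hypercyclicity follows since, on a Hilbert space, it is implied by completeness of the eigenvectors for every subset of $\T$ of full measure \cite[Corollary 6.24]{bm}. \qed

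\section{Rational symbols}
\label{ratio}

In this section we prove Theorem \ref{rat}. Corollary \ref{lip} applies, and $\T\cap\Phi(\T)$ is finite. The set $\Phi(\T)$ is semialgebraic. After removing finitely many {\it vertices}, it splits into finitely many disjoint analytic open arcs, the {\it edges}, which contain no critical values. We orient the edges and mark their left side by $+$.

Along an edge, each solution $z_i(\lambda)$ stays in $\D$, on $\T$, or outside $\overline\D$. A solution lying on $\T$ enters $\D$ on exactly one side of the edge. Hence $\cP^0=\cP^+\cap\cP^-$, where $\cP^\pm$ are the continuations of $\cP_\lambda$ from the two sides.

Note also that the span of all analytic continuations, inside a component $\Omega$, of a germ of an algebraic family of subspaces of $\cP_\lambda$ is a subbundle. Indeed, its reduced echelon basis is single-valued in $\Omega$.

\subsection{Sufficiency}
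Assume (a) and (b). The set of values taken more than $N$ times in $\D$ is open, so $\Phi$ is $N$-valent. Let $g$ be orthogonal to the eigenvectors with eigenvalues in $\T\setminus\Phi(\T)$. By Corollary \ref{lip} it suffices to show that $g=0$.

Let $V_\Omega$ be the largest subbundle over $\Omega$ on which $p\mapsto\langle e_{\lambda,p},g\rangle$ vanishes. It is full if $\Omega$ meets $\T$. Let $p_\lambda$ be an element of an algebraic basis of $V^+\cap\cP^0$ near a point of an edge. Then $p_\lambda$ cancels all zeros of $\Phi-\lambda$ in a neighbourhood of $\overline\D$. So $e_{\lambda,p_\lambda}$ is an analytic $H^2$-valued function of $\lambda$ across the edge. It is therefore orthogonal to $g$ on the other side, and it stays so under continuation inside the component on that side. By maximality, $V^+\cap\cP^0\subset V^-$, and the same holds with the sides exchanged. Thus the system is closed. By (b), $g$ is orthogonal to $e_{\lambda,p}$ for all $\lambda\notin\Phi(\T)$ and $p\in\cP_\lambda$.

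For a polynomial $y$ define $G_y$ on $\C\setminus\Phi(\T)$ by \eqref{G}. It is analytic there. Near an edge, (a) provides a polynomial in $\cP$ which interpolates $qy$ at all solutions that lie in $\overline\D$ on the edge. On either side it differs from $I_\lambda(qy)$ by an element of $\cP_\lambda$, so it may replace $I_\lambda(qy)$ in \eqref{G}. Hence $G_y$ is analytic across the edges. At a vertex $\lambda_0$, \eqref{int} and dominated convergence give
$$
\frac1\eps\int_{|\lambda-\lambda_0|<\eps}|G_y|\,dA\le C\int_\T|g|\,\Big(\frac1\eps\int_{|\lambda-\lambda_0|<\eps}\frac{dA(\lambda)}{|\Phi-\lambda|}\Big)dm\longrightarrow0,\qquad\eps\to0,
$$
because $\Phi\ne\lambda_0$ a.e.\ on $\T$. So the singularity is removable, and $G_y$ is entire. For large $|\lambda|$, \eqref{T} shows that
$$
G_y(\lambda)=\langle(T-\lambda)^{-1}y,g\rangle=-\langle y,g\rangle\lambda^{-1}+O(\lambda^{-2}).
$$
By Liouville's theorem $\langle y,g\rangle=0$. Hence $g=0$. \qed

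\subsection{A Riemann--Hilbert problem}
The converse needs the following lemma of classical type. We include a proof, since the jumps may degenerate at the vertices.

\begin{lemma}
\label{RH}
On each edge let $J$ be an analytic invertible $N\times N$ matrix whose entries are algebraic functions. Then there is an analytic invertible matrix function $Y$ on $\C\setminus\Phi(\T)$ which continues analytically across each edge from both sides, satisfies $Y^+=JY^-$, and has at most power growth at the vertices.
\end{lemma}

\begin{proof}
It suffices to solve the problem locally, on the discs of a covering of $\C$ in which each vertex belongs to only one disc. Indeed, for local solutions $Y_a$ the matrices $Y_a^{-1}Y_b$ have no jumps and form a holomorphic cocycle. Holomorphic vector bundles on $\C$ are trivial \cite[Theorem 30.4]{for}, so $Y_a^{-1}Y_b=H_aH_b^{-1}$ with holomorphic invertible $H_a$, and $Y=Y_aH_a$ is a global solution. Away from the vertices local solutions are obvious.

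Let $0$ be a vertex and put $\lambda=e^t$. Let $\mathcal A$ be the algebra of functions analytic in some left half-plane and of at most exponential growth in each horizontal half-strip. Let $\sigma$ be the shift $t\mapsto t+2\pi i$. The elements of $\mathcal A$ fixed by some power of $\sigma$ form the algebraically closed field $\mathbb K$ of convergent Puiseux series in $\lambda$. The edges have tangents at $0$, and the jumps on them belong to $GL_N(\mathbb K)$. Multiplying the jumps around $0$, we reduce the problem to the following one. Given $M\in GL_N(\mathbb K)$, find a matrix $Z$ over $\mathcal A$, invertible in a left half-plane, such that $\sigma Z=MZ$.

Choose $\nu$ with $\sigma^\nu M=M$ and put $M_\nu=(\sigma^{\nu-1}M)\cdots(\sigma M)M$. Write $M_\nu=PDUP^{-1}$ over $\mathbb K$, where $D$ is diagonal, $U$ is unipotent and $DU=UD$. Replacing $\nu$ by a multiple replaces $M_\nu$ by a power, so we may assume that $\sigma^\nu$ fixes $P$, $D$ and $U$. Let $c=2\pi i\nu$. Each diagonal entry of $D$ has the form $d=e^{\kappa t+h(t)}$, where $\kappa$ is rational and $h$ is bounded and $c$-periodic. The function
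$$
y_d(t)=\exp\Big(\frac{\kappa t(t-c)}{2c}+\frac{t\,h(t)}c\Big)
$$
satisfies $\sigma^\nu y_d=d\,y_d$. Since $c$ is imaginary, $y_d$ and $1/y_d$ belong to $\mathcal A$. We take the same $y_d$ for equal entries, so that ${\rm diag}(y_d)$ commutes with $U$. Then
$$
Z_0=P\,{\rm diag}(y_d)\exp\Big(\frac tc\log U\Big)
$$
is invertible over $\mathcal A$ and satisfies $\sigma^\nu Z_0=M_\nu Z_0$.

Let $\tau=M^{-1}\sigma$, acting on vectors. Each column $x$ of $Z_0$ is fixed by $\tau^\nu=M_\nu^{-1}\sigma^\nu$. Hence the vectors $x_k=\sum_{j=0}^{\nu-1}\tau^j(e^{kt/\nu}x)$, $0\le k<\nu$, are fixed by $\tau$, and $\sum_ke^{-kt/\nu}x_k=\nu x$. So $N$ of the vectors obtained in this way form a matrix $Z$ with $\sigma Z=MZ$ and $\det Z\not\equiv0$. Finally, $\det Z/\det Z_0$ lies in $\mathcal A$ and is fixed by $\sigma^\nu$. It is thus a nonzero element of $\mathbb K$, and has no zeros in some left half-plane.
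\end{proof}

\subsection{Necessity}
Let $T$ be hypercyclic, so that $\Phi$ is $N$-valent. If (a) fails, then $N+1$ solutions $z_0(\lambda),\dots,z_N(\lambda)$ lie in $\overline\D$ along some edge. Take a compact subarc $\gamma$ of this edge disjoint from $\T$, and put
$$
\alpha_k(f)=\int_\gamma\lambda^k\,(qf)[z_0(\lambda),\dots,z_N(\lambda)]\,|d\lambda| .
$$
Divided differences of order $N$ annihilate $\cP$, so $\alpha_k\circ T=\alpha_{k+1}$ by \eqref{T}. These functionals are uniformly bounded on $H^2$ for $k\ge0$ if $\gamma\subset\D$, and for $k\le0$ if $\gamma\subset\Dh$. But $\alpha_0(1)$ is the length of $\gamma$, because $q$ is monic of degree $N$. This contradicts Lemma \ref{orb}, and (a) is proved.

Suppose that (b) fails for a closed system $(V_\Omega)$. We construct a nonzero functional which annihilates the eigenvectors with eigenvalues in $\T\setminus\Phi(\T)$, in contradiction with Corollary \ref{lip}.

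For each $\Omega$, extend a basis of $V_\Omega$ to a single-valued algebraic basis of $\cP_\lambda$. This identifies $(\cP_\lambda/V_\Omega)^*$ with $\C^{d(\Omega)}$ for some $d(\Omega)\le N$. We regard $\C^{d(\Omega)}$ as the quotient of $\C^N$ given by the first coordinates. On an edge put $V^0=V^+\cap\cP^0=V^-\cap\cP^0$. The maps $\cP^0/V^0\to\cP^\pm/V^\pm$ are injective. So restriction of functionals gives two surjections
$$
A^\pm(\lambda):\ \C^N\to(\cP^\pm/V^\pm)^*\to(\cP^0/V^0)^*,
$$
represented by algebraic matrices. Complete them by further rows to invertible matrices $B^\pm$. Then $J=(B^+)^{-1}B^-$ satisfies $A^+J=A^-$. Adding finitely many vertices, we may assume that all the bases and matrices are analytic and nondegenerate along the edges.

Let $Y$ be given by Lemma \ref{RH}, and let $\Omega_0$ be a component with $d(\Omega_0)>0$. Choose a column of $Y$ whose first entry is not identically zero in $\Omega_0$. It defines functionals $u(\lambda)$ on $\cP_\lambda$ which vanish on $V_\Omega$ and are not identically zero in $\Omega_0$. On the edges, $u^+=u^-$ on $\cP^0$. Extend them to $\cP$ by
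$$
L(\lambda)(p)=Q(\lambda)\,u(\lambda)(p-I_\lambda p),
$$
where $Q$ is a nonzero polynomial. We choose $Q$ so that $L$ has no poles and vanishes to a high order at the vertices. This is possible because $u$ has finitely many poles and power growth.

In the unbounded component $\cP_\lambda=\{0\}$, so $L=0$ there. Hence $L$ is the Cauchy integral of its jump $L^+-L^-$. The jump annihilates $\cP^0$. Therefore
$$
(L^+-L^-)(\lambda)(p)=\sum_ic_i(\lambda)\,p(z_i(\lambda)),
$$
where the sum is over the solutions lying in $\overline\D$. By (a) there are at most $N$ of them, and $c_i$ is the value of the jump on a Lagrange polynomial. So the $c_i$ vanish at the vertices to as high an order as we wish. Define
$$
\alpha(f)=\frac1{2\pi i}\sum_{\text{edges}}\int\sum_ic_i(\lambda)\,(qf)(z_i(\lambda))\,d\lambda .
$$
This functional is bounded on $H^2$. For solutions on $\T$ this follows from $d\lambda=\Phi'(z)\,dz$. For solutions in $\D$, the positive semialgebraic function $1-|z_i(\lambda)|^2$ is bounded below by a power of the distance to the vertices, and the decay of $c_i$ compensates for it.

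If $\lambda_0\notin\Phi(\T)$ and $p\in\cP_{\lambda_0}$, then $(qe_{\lambda_0,p})(z_i(\lambda))=p(z_i(\lambda))/(\lambda-\lambda_0)$. Consequently,
$$
\alpha(e_{\lambda_0,p})=\frac1{2\pi i}\sum_{\text{edges}}\int\frac{(L^+-L^-)(\lambda)(p)}{\lambda-\lambda_0}\,d\lambda=L(\lambda_0)(p).
$$
The right-hand side vanishes in every component over which the system is full, in particular for $\lambda_0\in\T\setminus\Phi(\T)$. It does not vanish identically in $\Omega_0$, so $\alpha\ne0$. This completes the proof of Theorem \ref{rat}. \qed

\begin{thebibliography}{99}

\bibitem{abcl} E. Abakumov, A. Baranov, S. Charpentier, A. Lishanskii, New classes of hypercyclic Toeplitz operators, {\it Bull. Sci. Math.} {\bf 168} (2021); arXiv:2005.09557.

\bibitem{ak} J. Akeroyd, Polynomial approximation in the mean with respect to harmonic measure on crescents, {\it Trans. Amer. Math. Soc.} {\bf 303} (1987), 193--199.

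\bibitem{barl} A. Baranov, A. Lishanskii, Hypercyclic Toeplitz operators, {\it Results Math.} {\bf 70} (2016), 337--347.

\bibitem{bg} F. Bayart, S. Grivaux, Frequently hypercyclic operators, {\it Trans. Amer. Math. Soc.} {\bf 358} (2006), 5083--5117.

\bibitem{bm} F. Bayart, \'E. Matheron, {\it Dynamics of Linear Operators}, Cambridge University Press, 2009.

\bibitem{fmm} N. S. Feldman, V. G. Miller, T. L. Miller, Hypercyclic and supercyclic cohyponormal operators, {\it Acta Sci. Math. (Szeged)} {\bf 68} (2002).

\bibitem{for} O. Forster, {\it Lectures on Riemann Surfaces}, Springer, 1981.

\bibitem{fgo} E. Fricain, S. Grivaux, M. Ostermann, Hypercyclicity of Toeplitz operators with smooth symbols, arXiv:2502.03303.

\bibitem{fo} E. Fricain, M. Ostermann, Introduction to the dynamical properties of Toeplitz operators on the Hardy space of the unit disc, arXiv:2508.18874.

\bibitem{gosh} G. Godefroy, J. H. Shapiro, Operators with dense, invariant, cyclic vector manifolds, {\it J. Funct. Anal.} {\bf 98} (1991), 229--269.

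\bibitem{rol} S. Rolewicz, On orbits of elements, {\it Studia Math.} {\bf 32} (1969), 17--22.

\bibitem{sh} S. Shkarin, Orbits of coanalytic Toeplitz operators and weak hypercyclicity, arXiv:1210.3191.

\bibitem{sol} B. M. Solomyak, Cyclic sets for analytic Toeplitz operators, {\it Zap. Nauchn. Sem. LOMI} {\bf 157} (1987), 88--102.

\bibitem{yak} D. V. Yakubovich, On the spectral theory of Toeplitz operators with a smooth symbol, {\it Algebra i Analiz} {\bf 3} (1991).

\end{thebibliography}

\end{document}
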